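\documentclass[aps,prb,onecolumn,notitlepage]{revtex4-2}
\usepackage{amsmath,amssymb}
\newcommand{\si}{\sigma}
\newcommand{\ga}{\gamma}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\F}{\mathbb F}
\newcommand{\Zz}{\mathbb Z}
\newcommand{\cH}{\mathcal H}
\newcommand{\cA}{\mathcal A}
\newcommand{\cF}{\mathcal F}

\begin{document}

\title{Exact counting and completeness of field-independent quantum many-body scars in the three-spin Ising chain}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider a ring of $L$ spins with three-spin Ising interactions in a transverse field $h$, and count the zero-energy eigenstates which do not depend on $h$. For even $L$, the number of these Type-I scars was known to grow at least linearly, and exponential growth had not been excluded. For every even $L\ge 14$ we construct $L+5$ linearly independent Type-I states if $L$ is not a multiple of 3, and $2L+14$ if it is. These numbers equal the published numerical counts at $L=14$, 16 and 18. We then prove that there are no other Type-I states for a set of even sizes of relative density one, which contains all sufficiently large $L\equiv 2 \pmod 4$. No ansatz is made for the wave function. The proof reduces the problem modulo 2 in a basis in which the spin operators give rise to fermions.
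\end{abstract}

\maketitle

\section{Introduction}

The three-spin Ising chain in a transverse field~\cite{turban,penson} is one of the simplest self-dual spin models after the two-spin chain. On a ring of $L$ sites its Hamiltonian is
\begin{equation}
H_3=-Z-hX,\qquad X=\sum_j\si^x_j,\qquad Z=\sum_j b_j,\qquad b_j=\si^z_{j-1}\si^z_j\si^z_{j+1}.
\end{equation}
Udupa, Sur, Nandy, Sen and Sen~\cite{udupa} found that its level statistics are those of a non-integrable system. Using an index theorem~\cite{schecter}, they showed that it has at least $2^{L/2}$ zero-energy states for even $L$. Some of these, which they named Type-I, are annihilated by $X$ and $Z$ separately. Such states are quantum many-body scars~\cite{turner,banerjee,moudgalya}, and they are stationary under any protocol $h(t)$. Reference~\cite{udupa} gave $L/2+3$ products of singlets of this type, and further products of singlets and triplets when $6\mid L$. These do not account for its numerical counts, and it left open whether the number $N_1$ of Type-I states grows linearly, exponentially or in some other way.

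Products of entangled pairs are now a well-studied source of exact eigenstates. They include rainbow states~\cite{langlett} and antipodal or crosscap states~\cite{chiba,ivanov,mohapatra,mestyan}. In particular, Mohapatra, Moudgalya and Balram~\cite{mohapatra} found additional antipodal states of $H_3$ for $6\mid L$. Duality has been used to generate scars from known ones~\cite{fontana}, and singlet coverings which are eigenstates have been classified on several lattices~\cite{polvara}. These works construct states, or classify them within an ansatz. To our knowledge, no subexponential upper bound on $N_1$ has been obtained. Here we determine $N_1$ exactly, together with a basis, for almost all even $L$.

The paper is organized as follows. Section~\ref{model} fixes the notation and states the result. In Sec.~\ref{states} we construct the states. The next three sections prove the matching upper bound. In Sec.~\ref{mod2} we reduce the problem modulo 2 and derive relations obeyed by every Type-I state. In Sec.~\ref{pairing} we show that these force the modes of one sublattice to be paired by a rotation or reflection of the ring. In Sec.~\ref{complete} we extend the pairing to all modes and count the possibilities. Section~\ref{discussion} gives a summary and describes the sizes which are not covered.

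\section{The model and its symmetries}
\label{model}

We label the sites by $j\in\Zz_L$ and write
\begin{equation}
K=\ker X\cap\ker Z,\qquad N_1=\dim K .
\end{equation}
We take $L$ to be even, since $X$ is invertible otherwise. The $\si^x_j$ commute among themselves, as do the $b_j$, while $\si^x_i$ anticommutes with $b_j$ exactly when $|i-j|\le1$. The symmetry of these rules under $\si^x_j\leftrightarrow b_j$ is the only form of duality that we will need, and it holds whether or not $3\mid L$. Both $X$ and $Z$ are invariant under the dihedral group $G$ of the $2L$ translations and reflections of the ring.

Let
\begin{equation}
N_*(L)=\begin{cases} L+5 & \text{if } 3\nmid L,\\ 2L+14 & \text{if } 3\mid L,\end{cases}
\end{equation}
and write $L=qm$, where $q\ge2$ is a power of 2 and $m$ is odd. Our result is the following.

\medskip
\noindent\textbf{Theorem.} \textit{For every even $L\ge14$, the $N_*(L)$ states of Sec.~\ref{states} are linearly independent Type-I states. There is an absolute constant $\kappa$ such that they form a basis of $K$ whenever $m\ge\kappa q^2$. For these sizes, $N_1=N_*(L)$.}
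\medskip

The number of even $L\le L_{\max}$ with $m<\kappa q^2$ is at most $\sum_q\min(\kappa q^2,L_{\max}/q)=O(L_{\max}^{2/3})$. The equality therefore holds for almost all even sizes.

\section{Exact Type-I states}
\label{states}

Let $\pi$ be a pairing of the sites, with $\pi j$ the partner of $j$, and assign a sign $\epsilon_j=\epsilon_{\pi j}$ to each pair. We define the state $|\pi,\epsilon\ra$ by
\begin{equation}
\si^x_j\si^x_{\pi j}=-1,\qquad \si^z_j\si^z_{\pi j}=\epsilon_j .
\end{equation}
A pair is a singlet if $\epsilon_j=-1$, and a triplet with $S^x=0$ if $\epsilon_j=1$. The state is annihilated by $X$. It is also annihilated by $Z$ if there is a second pairing $\tilde\pi$ such that it obeys $b_jb_{\tilde\pi j}=-1$ for all $j$. This happens in five families.

(i) \textit{Bond-centered rainbows.} Take $\pi j=\tilde\pi j=c-j$ with $c$ odd. The condition is
\begin{equation}
\epsilon_{j-1}\epsilon_j\epsilon_{j+1}=-1. \label{signs}
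\end{equation}
Its solutions are $\epsilon_j=-1$ and, if $3\mid L$, the three translates of the periodic pattern $(+,+,-)$. Exactly one of these three is invariant under $\pi$.

(ii) \textit{Antipodal pairs.} Take $\pi j=\tilde\pi j=j+L/2$. The condition is again Eq.~\eqref{signs}, and all its solutions are invariant under $\pi$.

(iii) \textit{Site-centered rainbows.} Consider the reflection $j\to c-j$ with $c$ even. Let $\pi=\tilde\pi$ join mirror images, and also join the two sites on the axis to each other. By translation we may take $c=0$. Let $e_j$ be the value of $\si^z_j\si^z_{-j}$, so that $e_0=e_{L/2}=1$. The conditions are
\begin{equation}
e_{j-1}e_je_{j+1}=-1\quad(0<j<L/2),\qquad e_1e_{L/2-1}\,\epsilon_0=-1 .
\end{equation}
The first gives $(e_0,e_1,e_2,\dots)=(1,\alpha,-\alpha,1,\alpha,-\alpha,\dots)$ with $\alpha=\pm1$. The requirement $e_{L/2}=1$ fixes $\alpha$ if $3\nmid L$, and leaves it free otherwise. The second condition fixes the sign $\epsilon_0$ of the pair on the axis.

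(iv) \textit{Nearest-neighbor dimers.} Let $\pi_d$ join every even $j$ to $j+d$. For $\pi=\pi_1$ we have $b_{2i-1}b_{2i+2}=\epsilon_{2i-2}\epsilon_{2i}\epsilon_{2i+2}$. We take $\tilde\pi=\pi_{-3}$ and obtain Eq.~\eqref{signs} on the ring of dimers. A translation by one site gives $\pi=\pi_{-1}$, $\tilde\pi=\pi_3$.

(v) \textit{Third-neighbor dimers.} For $\pi=\pi_3$ we have $b_{2i+1}b_{2i+2}=\epsilon_{2i}$. We take $\tilde\pi=\pi_{-1}$ and make every pair a singlet. A translation gives $\pi=\pi_{-3}$, $\tilde\pi=\pi_1$.

The count in Table~\ref{tab} adds up to $N_*(L)$. Families (i), (ii) and (iv) come from Refs.~\cite{udupa,mohapatra}. We have not found (iii) and (v) in earlier work on this model. Linear independence for $L\ge14$ is proved in Appendix~\ref{indep}. For $L=14$, 16 and 18 we have $N_*=19$, 21 and 50, which are the values of $N_1$ obtained by exact diagonalization in Table~II of Ref.~\cite{udupa}.

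\begin{table}[h]
\begin{tabular}{|l|c|c|c|}
\hline
Family & Pairings & States per pairing, $3\nmid L$ & States per pairing, $3\mid L$\\
\hline
(i) Bond-centered rainbows & $L/2$ & 1 & 2\\
(ii) Antipodal pairs & 1 & 1 & 4\\
(iii) Site-centered rainbows & $L/2$ & 1 & 2\\
(iv) Nearest-neighbor dimers & 2 & 1 & 4\\
(v) Third-neighbor dimers & 2 & 1 & 1\\
\hline
\end{tabular}
\caption{The five families of Type-I states.}
\label{tab}
\end{table}

\section{Reduction modulo 2}
\label{mod2}

We now turn to the upper bound, and assume that $m\ge\kappa q^2$ with $\kappa$ large.

\subsection{Fermionic operators}

The equations defining $K$ have rational coefficients, so we may work over the algebraic numbers. Fix an extension of the 2-adic absolute value to these numbers, and let $\mathcal O$ be the ring of those with absolute value at most 1. Its residue field $\F$ is algebraically closed and has characteristic 2. In $\F$, the number $\sqrt2$ becomes 0 and $i$ becomes 1.

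On each site we use the basis $|{+}\ra+|{-}\ra$, $\sqrt2\,|{-}\ra$, where $|\pm\ra$ are the eigenstates of $\si^z$. The tensor products of these vectors generate the balanced Barnes--Wall lattice, whose relation to the Clifford group is well known~\cite{nebe,kliuchnikov}. In this basis
\begin{equation}
\si^x=\begin{pmatrix}1&\sqrt2\\0&-1\end{pmatrix},\qquad
\si^z=\begin{pmatrix}1&0\\-\sqrt2&-1\end{pmatrix}.
\end{equation}
Let $\bar K$ be the space over $\F$ obtained by reducing the vectors of $K$ with coordinates in $\mathcal O$. Gaussian elimination, with pivots of largest 2-adic absolute value, gives a basis of $K$ whose coordinates lie in $\mathcal O$ and contain an identity submatrix. Hence
\begin{equation}
\dim_\F\bar K=N_1 .
\end{equation}

Every Pauli string reduces to the identity. The operators $(\si^x_j-1)/\sqrt2$, $(\si^z_j-1)/\sqrt2$ and $(b_j-1)/\sqrt2$ reduce to
\begin{equation}
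\ga_j=\begin{pmatrix}0&1\\0&0\end{pmatrix}_j,\qquad
\eta_j=\begin{pmatrix}0&0\\1&0\end{pmatrix}_j,\qquad
\beta_j=\eta_{j-1}+\eta_j+\eta_{j+1}.
\end{equation}
In characteristic 2, commutators and anticommutators coincide. We write both as the bracket $\{A,B\}=AB+BA$. Thus $\ga_j$ and $\eta_j$ are canonical fermion operators, with no Jordan--Wigner string.

Let $R$ be the space of functions $f:\Zz_L\to\F$, with basis $\delta_j$ and bilinear form $\la f,f'\ra=\sum_jf(j)f'(j)$. We put $\ga(f)=\sum_jf(j)\ga_j$, and similarly for $\eta$ and $\beta$. With $(uf)(j)=f(j+1)$, we have
\begin{equation}
\{\ga(f),\eta(f')\}=\la f,f'\ra,\qquad \beta(f)=\eta(tf),\qquad t=u^{-1}+1+u,\qquad \tau\equiv t^2=u^{-2}+1+u^2 .
\end{equation}
We call $\ga(f)+\eta(f')$ a linear operator, and use two standard facts about fermions. First, a splitting of the modes into independent sets splits the Fock space into a tensor product. Second, suppose that $d$ linearly independent linear operators anticommute and square to zero. They can then be taken as annihilation operators of $d$ modes, so their common kernel is a fraction $2^{-d}$ of the Fock space in dimension.

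\subsection{Relations obeyed by Type-I states}
\label{relations}

We call an operator over $\F$ a \textit{relation} if it annihilates $\bar K$. The bracket of two relations is a relation. By duality, everything in this subsection also holds with $\ga$ and $\beta$ exchanged.

On $\ker X$, exactly half of the $\si^x_j$ equal $-1$. For $s\in\mathcal O$, the operator $\prod_j[1+s(\si^x_j-1)/\sqrt2]$ therefore acts on $K$ as the scalar $(1-\sqrt2 s)^{L/2}$. It follows that $U_\ga(s)=\prod_j(1+s\ga_j)$ acts as the identity on $\bar K$ for every $s\in\F$. The coefficients of $s$ and $s^2$ give the relations
\begin{equation}
\sum_j\ga_j,\qquad \Omega(\ga)=\sum_{i<j}\ga_i\ga_j . \label{low}
\end{equation}

We next show that
\begin{equation}
C_d(\ga)=\sum_j\ga_{j-d}\ga_j\ga_{j+d},\qquad d=1,2,4,\dots,q, \label{cubic}
\end{equation}
are relations. Suppose that $P_j$ are commuting Hermitian Pauli strings whose sum annihilates $K$, and that $P_j$ anticommutes with $\si^x_i$ exactly for $i=j,j\pm d$. For $d=1$ we can take $P_j=b_j$. For $\psi\in K$, the component of $\sum_jP_j\psi=0$ with $X=6$ is proportional to
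\[
\sum_jP_j\prod_{i=j,\,j\pm d}\frac{\si^x_i-1}{\sqrt2}\,\psi ,
\]
and the operator here reduces to $C_d(\ga)$. Moreover, $\exp(i\pi\sum_jP_j/4)$ acts as the identity on $K$ and conjugates $\si^x_j$ to $P'_j=-iP_{j-d}P_jP_{j+d}\si^x_j$. Since $(u^{-d}+1+u^d)^2=u^{-2d}+1+u^{2d}$ modulo 2, the $P'_j$ satisfy our assumptions with $2d$ in place of $d$. Induction gives all the relations in Eq.~\eqref{cubic}.

The step which makes the reduction useful is the following substitution rule.

\medskip
\noindent\textit{If a homogeneous polynomial in the $\ga_j$ is a relation, it remains a relation after the substitution $\ga(f)\to\ga(F(\tau)f)$, for any polynomial $F$ over $\F$.}
\medskip

To prove this, note that conjugation by $U_\beta(s)$ or $U_\ga(s)$ preserves the set of relations. The first fixes $\beta_j$ and sends $\ga_j$ to $\ga_j+s+s^2\beta(t\delta_j)$. The second acts in the dual way. Conjugating by $U_\beta(s)$ and then by $U_\ga(y/s)$ gives
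\begin{equation}
\ga_j\ \to\ \ga\big((1+y^2\tau)\delta_j\big)+s(1+y)+s^2\beta(t\delta_j).
\end{equation}
The transformed operator is a polynomial in $s$ and is a relation for all $s\ne0$. It is therefore a relation at $s=0$. This proves the rule for $F=1+y^2\tau$. Factorization and homogeneity give every $F$ with $F(0)\ne0$. The remaining case follows because the result is polynomial in $F(0)$.

\subsection{Momentum blocks}

Let $\zeta\in\F$ be a primitive $m$-th root of unity. For a momentum $p\in\Zz_m$ and $x\in\Zz_q$, let $e_{p,x}(j)=\zeta^{pj}$ if $j\equiv x \pmod q$, and $e_{p,x}(j)=0$ otherwise. Since $m=1$ in $\F$,
\begin{equation}
\delta_j=\sum_p\zeta^{-pj}e_{p,j},\qquad \la e_{p,x},e_{p',x'}\ra=\delta_{p,-p'}\,\delta_{x,x'} . \label{fourier}
\end{equation}
Let $R_p$ be the span of the $q$ functions $e_{p,x}$. On $R_p$ we have $(u-\zeta^p)^q=0$, so the only eigenvalue of $\tau$ is $1+\zeta^{2p}+\zeta^{-2p}$.

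We call the set $[p]=\{p,-p\}$ a \textit{block}. The Fock space is a tensor product over blocks. Different blocks have different eigenvalues of $\tau$, so the projector $\Pi_p$ onto $R_p+R_{-p}$ is a polynomial in $\tau$. We call a momentum or a block \textit{generic} if $3p\ne0$. At most two blocks are not generic, and $\tau$ is invertible on the generic ones.

Apply the substitution rule with an arbitrary linear combination of the $\Pi_p$, and compare coefficients. Each relation in Eqs.~\eqref{low} and \eqref{cubic} then splits into a sum of relations involving at most three blocks each. For generic $p$, let $\Omega_p$ be the result of substituting $\Pi_p$ in $\Omega$. Since $\Pi_p$ annihilates constant functions,
\begin{equation}
\{\Omega_p(\ga),\eta(f)\}=\ga(\Pi_pf),\qquad \{\Omega_p(\beta),\ga(f)\}=\eta(\tau\Pi_pf). \label{swap}
\end{equation}

We will first study the sublattice $j\equiv0\pmod q$. For generic $p$, define
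\begin{equation}
E_p={\rm span}\big(\ga(e_{p,0}),\ \eta(e_{p,0})\big).
\end{equation}
The elements of $E_p$ anticommute and square to zero, and the bracket is a nondegenerate pairing of $E_p$ with $E_{-p}$. The group $G$ acts on linear operators by moving the sites, and we write this action as $v\to gv$.

Let $T\subset G$ be the normal subgroup of translations by multiples of $q$. Its elements can be labeled by $z\in\Zz_m$ so that they multiply $E_p$ by $\zeta^{-zp}$. From now on, $g$ and $g'$ denote members of a fixed set of representatives of the $2q$ cosets of $T$. We include in this set the identity and the reflection $r:j\to-j$, which are the only representatives preserving our sublattice. Equation~\eqref{fourier} gives
\begin{equation}
\{gv,g'v'\}=0\qquad\text{for } g\ne g',\quad v\in E_p,\quad v'\in E_{-p}. \label{orth}
\end{equation}

\subsection{Relations of higher degree}

Consider a list $(p_1,\dots,p_\ell)$ with $\ell\ge3$ and partial sums $s_i=p_1+\dots+p_i$. We call it \textit{admissible} if $s_\ell=0$ and, for $2\le i\le\ell-1$, each of the lists $(p_1,\dots,p_i,s_i)$ and $(s_{i-1},p_i,s_i)$ consists of momenta in distinct generic blocks. For every admissible list and all $v_i\in E_{p_i}$, we claim that
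\begin{equation}
Y(v_1,\dots,v_\ell)=\sum_g(gv_1)(gv_2)\cdots(gv_\ell) \label{Y}
\end{equation}
is a relation.

For $\ell=3$, the only choices of signs with $\pm p_1\pm p_2\pm p_3=0$ are the two uniform ones. By Eq.~\eqref{fourier}, the part of $C_q(\ga)$ involving these three blocks is $Y$ with $v_i=\ga(e_{p_i,0})$, multiplied by
\[
\sum_{i\ne l}\zeta^{q(p_i-p_l)}=\prod_{i<l}\big(\zeta^{qp_i}+\zeta^{qp_l}\big)\ne0 .
\]
To replace $\ga$ by $\eta$ in some of the blocks, we first substitute a polynomial in $\tau$ which acts as $\tau^{-1}$ on those blocks and as 1 on the others. We then take brackets with the corresponding $\Omega_{p_i}(\beta)$ and use Eq.~\eqref{swap}. Linearity gives all $v_i$.

For longer lists, assume the claim for $(p_1,\dots,p_{i-1},-s_{i-1})$. This list has exactly one block in common with the triple $(s_{i-1},p_i,-s_i)$. Choose $v\in E_{-s_{i-1}}$ and $v'\in E_{s_{i-1}}$ with $\{v,v'\}=1$. For $v''\in E_{-s_i}$, Eq.~\eqref{orth} gives
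\[
\{Y(v_1,\dots,v_{i-1},v),\,Y(v',v_i,v'')\}=Y(v_1,\dots,v_i,v''),
\]
and the claim follows by induction.

\section{Pairing of one sublattice}
\label{pairing}

For $\rho\in G\setminus T$ and a set $B$ of generic blocks, define
\begin{equation}
\cH_\rho(B)=\{\phi:\ (v+\rho v)\phi=0\ \text{ for all } v\in E_{\pm p},\ [p]\in B\}.
\end{equation}
We write $\cH_\rho$ when $B$ contains all generic blocks. In this section we show that $\bar K\subseteq\bigoplus_\rho\cH_\rho$.

We need two counting facts, which are proved in Appendix~\ref{count}. Put $k=\lceil2\log_2m\rceil+3$ and $M=4q+2k$.

\medskip
\noindent(C1) \textit{Let $D$ be a list of at most $M$ momenta in distinct generic blocks. Exclude these blocks and at most $M$ others, and choose one momentum from each remaining generic block. Then there are three chosen momenta such that $(a_1,a_2,D,a_3)$ is admissible.}

\medskip
\noindent(C2) \textit{Outside any set of at most $M$ blocks, there are $k$ momenta in distinct generic blocks whose subset sums cover $\Zz_m$.}
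\medskip

We call the blocks in (C2) a \textit{reservoir}. Reversing the sign of a momentum only translates the set of subset sums, so the signs do not matter.

\subsection{A single block}

For $g\ne1$ and $v\in E_p\cup E_{-p}$, let
\begin{equation}
\theta_g(v)=(gv)\,v .
\end{equation}
We say that $\theta_g$ annihilates a vector on $[p]$ if all these operators do. Since $(gv)^2=0$, this holds for the vectors in $\cH_\rho([p])$ when $\rho\in gT$. For the other cosets the opposite is true.

\medskip
\noindent(A) \textit{If $\rho\notin gT$, $\phi\in\cH_\rho([p])$, and $\theta_g$ annihilates $\phi$ on $[p]$, then $\phi=0$.}
\medskip

Indeed, for nonzero $v\in E_{\pm p}$ choose $v'\in E_{\mp p}$ with $\{v,v'\}=1$. Equation~\eqref{orth} gives $\{v'+\rho v',\theta_g(v)\}=gv$. Hence every $gv$ annihilates $\phi$, and so does $\{gv,gv'\}=1$.

We now describe the kernel of $\theta_g$. Fix one momentum $p$ in each generic block. The Fock space of the modes $E_{\pm p}$ is the exterior algebra $\cF_p$ of $E_p$, which has degrees 0, 1 and 2. There are two cases.

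If $g=r$, a nonzero vector of degree 1 is not annihilated by $\theta_r(v)$ when $v\in E_p$ is independent of it. The kernel is therefore spanned by $w_0=1$ and $w_1=\ga(e_{p,0})\eta(e_{p,0})$.

If $g\ne r$, the modes $E_{\pm p}$ and $gE_{\pm p}$ lie on different sublattices. We identify their joint Fock space with ${\rm End}\,\cF_p$, letting $v$ act by left multiplication and $gv$ by right multiplication by $v$. A vector $W$ in the kernel obeys $vWv=0$ for $v\in E_p\cup E_{-p}$. For the creation and annihilation operators of a mode, these equations say that $W$ commutes with its occupation number. Thus $W$ is diagonal in the occupation basis belonging to every basis of $E_p$, and must be a function of the degree. In this case we let $w_0,w_1,w_2$ be the projectors onto the three degrees.

In both cases the kernel is spanned by the $w_\nu$, and we call $\nu$ the \textit{level} of the block. Setting $w_\nu=0$ outside the stated ranges, we have
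\begin{equation}
v\,w_\nu=(gv)\,w_{\nu\pm1}\qquad(v\in E_{\pm p}). \label{ladder}
\end{equation}
For $v\ne0$, this vector is nonzero exactly when both levels are in range. Let $\rho$ be the product of $g$ with the element $z$ of $T$. By Eq.~\eqref{ladder}, all the operators $v+\rho v$ annihilate
\begin{equation}
\sum_\nu\zeta^{zp\nu}w_\nu . \label{spinor}
\end{equation}
They span the annihilation operators of all the modes involved, two if $g=r$ and four otherwise. Their common kernel in this factor is therefore spanned by the vector in Eq.~\eqref{spinor}.

For a configuration $\nu=(\nu_p)$ of levels on several blocks, we write $w_\nu=\bigotimes_pw_{\nu_p}$ and define its charge as $Q(\nu)=\sum_pp\,\nu_p\in\Zz_m$.

\subsection{Independence of different pairings}

We call a set of generic blocks \textit{separating} if it consists of a reservoir and $2q-2$ further blocks.

\medskip
\noindent(B) \textit{If $S$ is separating, the sum $\sum_{\rho\notin T}\cH_\rho(S)$ is direct.}
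\medskip

Suppose that $\sum_\rho\phi_\rho=0$ with $\phi_\rho\in\cH_\rho(S)$, and fix $g\ne1$. Apply $\Theta=\prod_{g'\ne1,g}\theta_{g'}(v_{g'})$, with one factor on each of the further blocks. Only the terms with $\rho\in gT$ survive. By Eq.~\eqref{spinor}, they have the form $\Theta\phi_\rho=\sum_\nu\zeta^{zQ(\nu)}w_\nu\otimes\chi_z$, where $\nu$ runs over the levels of the reservoir. Since $Q$ takes every value, Fourier inversion gives $\chi_z=0$ for all $z$. Thus $\Theta\phi_\rho=0$ for every choice of the $v_{g'}$. Applying (A) to one factor at a time gives $\phi_\rho=0$.

\subsection{States annihilated by one $\theta_g$}

\noindent(C) \textit{Let $\phi$ be obtained from a vector of $\bar K$ by an operator acting on a set $B$ of at most $4q+k$ blocks, and let $B^c$ be the set of generic blocks outside $B$. If $\theta_g$ annihilates $\phi$ on every block of $B^c$, then $\phi\in\sum_{\rho\in gT}\cH_\rho(B^c)$.}
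\medskip

We can write $\phi=\sum_\nu w_\nu\otimes\chi_\nu$, where $\nu$ runs over the levels of $B^c$ and $\chi_\nu$ describes all other modes. It is enough to show that $\chi_\nu$ depends only on $Q(\nu)$. The claim then follows from Eq.~\eqref{spinor} by a Fourier expansion in $Q$.

The vector $\phi$ is annihilated by Eq.~\eqref{Y} for every admissible list $D$ in $B^c$. The terms labeled by 1 and $g$ must cancel between themselves. For $g=r$, they are the only terms which produce odd degree in the factors $\cF_p$ belonging to $D$. For $g\ne r$, we grade ${\rm End}\,\cF_p$ by the change in degree, so that each $w_\nu$ has grade zero. In the first block of $D$, the terms 1 and $g$ then produce one nonzero grade, the cosets $rT$ and $grT$ produce the opposite grade, and all other terms produce grade zero.

Let $\nu+1_D$ denote the configuration in which $\nu_p$ is raised by one if $p$ occurs in $D$, and lowered by one if $-p$ does. By Eq.~\eqref{ladder}, the cancellation reads
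\[
\sum_\nu\Big(\prod_iv_i\Big)w_\nu\otimes(\chi_\nu+\chi_{\nu+1_D})=0 .
\]
The nonzero vectors $(\prod_iv_i)w_\nu$ are linearly independent. Hence
\begin{equation}
\chi_\nu=\chi_{\nu+1_D} \label{move}
\end{equation}
whenever both configurations are in range.

Equation~\eqref{move} also holds for any list $D$ of at most $k+1$ momenta in distinct blocks of $B^c$ with sum zero, even if it is not admissible. To see this, choose in every other block of $B^c$ a direction in which the level can be changed, and apply (C1). Both $(a_1,a_2,D,a_3)$ and $(a_1,a_2,a_3)$ are admissible, and they take $\nu$ and $\nu+1_D$, respectively, to the same configuration.

These moves connect any two configurations $\nu,\nu'$ of equal charge. Take two disjoint reservoirs in $B^c$. In each block of the first, select two adjacent levels including the present one. By (C2), the selected levels can supply any value of the charge. We can therefore bring all the other blocks to their levels in $\nu'$, one unit at a time, restoring the charge within the selected levels at each move. We then bring the first reservoir to its levels in $\nu'$ in the same way, compensating with the second. The result differs from $\nu'$ only on the second reservoir, by at most one unit per block, and it has the same charge. One more move reaches $\nu'$. This proves (C).

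\subsection{Decomposition of an arbitrary Type-I state}

\noindent(D) \textit{If the $v_g$ belong to $2q-1$ distinct generic blocks, then $\prod_{g\ne1}\theta_g(v_g)$ is a relation.}
\medskip

Let $\psi\in\bar K$, and suppose that $\phi=\prod_{g\ne1}\theta_g(v_g)\psi$ is nonzero. Take a nonzero component of $\phi$ with a definite degree in $\cF_p$ for every other generic block. In each such block choose the momentum $p$ if the degree is 0 or 1, and $-p$ if it is 2. The operators in the chosen space $E_{\pm p}$ have no common kernel in that degree.

Let $D$ list the momenta of the $v_g$, and complete it using (C1). Multiply the resulting relation $Y$ on the left by $\prod_{g\ne1}(gv_g)$. Each term with $g\ne1$ vanishes because $(gv_g)^2=0$. The remaining term gives $vv'v''\phi=0$ for all $v\in E_{a_1}$, $v'\in E_{a_2}$ and $v''\in E_{a_3}$. These equations hold separately for the chosen component and force it to vanish. This contradiction proves (D).

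We next show that for any set $P$ of at most $2q+k$ generic blocks,
\begin{equation}
\bar K\subseteq\sum_{\rho\notin T}\cH_\rho(P). \label{local}
\end{equation}
Let $O$ be an operator on the blocks of $P$ whose kernel is the right-hand side, and suppose that $O\psi\ne0$ for some $\psi\in\bar K$. Consider products of operators $\theta_g(v_g)$ with distinct labels $g\neq 1$, placed on distinct generic blocks outside $P$.

If such a product $\Theta$ omits exactly one label $g$, then by (D) $\theta_g$ annihilates $\Theta\psi$ on every generic block not used by $\Theta$, including those of $P$. Statement (C) gives $O\Theta\psi=0$. A longest product with $\phi=\Theta O\psi\ne0$ must therefore omit two labels $g$ and $g'$. By maximality, both $\theta_g$ and $\theta_{g'}$ annihilate $\phi$ on every generic block outside the set $B$ consisting of $P$ and the blocks of $\Theta$. By (C),
\[
\phi=\sum_{\rho\in gT}\phi_\rho,\qquad \phi_\rho\in\cH_\rho(B^c).
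\]
Choose a separating set in $B^c$ and one further block $[p]\in B^c$. By (B), $\theta_{g'}$ annihilates each $\phi_\rho$ on $[p]$. By (A), each $\phi_\rho$ is zero. This contradiction proves Eq.~\eqref{local}.

Finally, fix a separating set $S$. By Eq.~\eqref{local} and (B), any $\psi\in\bar K$ has a unique decomposition into vectors $\psi_\rho\in\cH_\rho(S)$. Applying Eq.~\eqref{local} to $S$ together with any one other generic block must give the same decomposition. Therefore
\begin{equation}
\psi=\sum_{\rho\notin T}\psi_\rho,\qquad \psi_\rho\in\cH_\rho . \label{decomp}
\end{equation}

\section{Completeness of the exact states}
\label{complete}

Let $\phi=\psi_\rho$ be a nonzero term in Eq.~\eqref{decomp}. Any relation involving at most three blocks annihilates $\phi$, since we can apply (B) with a separating set disjoint from those blocks. In particular, $\phi$ is annihilated by the operators in Eqs.~\eqref{low} and \eqref{cubic}, by their duals, and by the $\Omega_p$.

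\subsection{Extension to the even sites}

Let $R^{\rm gen}$ be the sum of the generic $R_p$; we call its elements generic functions. Define
\[
\cA=\{f\in R^{\rm gen}:\ \ga(f)\phi=0\}.
\]
For $f\in\cA$, Eq.~\eqref{swap} gives first $\eta(\tau f)\phi=0$ and then $\tau f\in\cA$. Since $\tau$ is invertible on $R^{\rm gen}$, we have $\tau\cA=\cA$. Thus $\eta(f)$ also annihilates $\phi$ for all $f\in\cA$, and
\begin{equation}
\la f,f'\ra=0\qquad(f,f'\in\cA). \label{iso}
\end{equation}

By the definition of $\cH_\rho$, the space $\cA$ contains $(1+\rho)e_{p,0}$ for all generic $p$. On $R_p$ we have
\[
\tau-(1+\zeta^{2p}+\zeta^{-2p})=(u^2-\zeta^{2p})(1-\zeta^{-2p}u^{-2}).
\]
The first factor is nilpotent and the second is invertible, so $\tau$ and $u^2$ generate the same algebra on $R_p$. Since $\tau$ commutes with $\rho$, we conclude that
\begin{equation}
(1+\rho)f\in\cA\quad\text{for every generic $f$ supported on the even sites.} \label{even}
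\end{equation}

We can now return to real space. For $f,f'\in\cA$, the double bracket of $C_d(\ga)$ with $\eta(f)$ and $\eta(f')$ gives
\begin{equation}
\ga(C_d[f,f'])\,\phi=0,\qquad C_d[f,f'](j)=\sum_{(i,i')}f(i)f'(i'). \label{contract}
\end{equation}
The sum runs over ordered pairs such that $\{i,i',j\}$ is a three-term progression of step $d$. A third bracket shows that $\la C_d[f,f'],f''\ra=0$ for $f''\in\cA$.

Put $q'=\gcd(3q,L)$. The non-generic $R_p$ span the functions of period $q'$, and $R^{\rm gen}$ is their orthogonal complement. Hence $R^{\rm gen}$ is spanned by the $\delta_j+\delta_{j+q'}$, and it contains
\[
\hat\delta_j=\delta_j+\delta_{j+n}
\]
for every multiple $n$ of $q'$. There are at least $m/3$ choices for the auxiliary site $j+n$. Each calculation below uses at most three such functions. A term involving an auxiliary site or its partner can contribute only if one of a bounded number of coincidences between sites occurs. We choose the auxiliary sites successively so that none does.

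\subsection{The allowed pairings}

Suppose first that $\rho$ exchanges even and odd sites, and let $\pi$ join each even $j$ to $\rho j$. If $\rho$ is a reflection, $\pi$ belongs to family (i). Otherwise $\rho j=j+d$ with $d$ odd. Evaluating the trilinear form of $C_1$ on the functions in Eq.~\eqref{even} amounts to replacing $\ga_j$ by $\ga_{j-d}$ for odd $j$. This turns $C_1$ into
\begin{equation}
\sum_{j\ {\rm odd}}\ga_{j-1}\ga_{j+1}(\ga_{j-d}+\ga_{j+d}).
\end{equation}
Testing with three functions $\hat\delta$ shows that every coefficient of this polynomial vanishes. Unless $d=\pm1$, the monomial $\ga_{j-1}\ga_{j+1}\ga_{j+d}$ is nonzero and must occur a second time. It can do so for the same $j$ only if $d=L/2$, and for a different $j$ only if $d=\pm3$. Thus $\pi$ belongs to family (ii), (iv) or (v).

Suppose next that $\rho$ preserves the parity of the sites. If it is a translation by $d\ne0$, then $\la(1+\rho)\hat\delta_0,(1+\rho)\hat\delta_d\ra=1$ unless $d=L/2$. By Eq.~\eqref{iso}, $\rho$ must be the antipodal map or a site-centered reflection. Let $\pi$ be the corresponding pairing in family (ii) or (iii). For odd $j$ at a distance greater than 10 from $\rho j$,
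\[
C_1\big[(1+\rho)\hat\delta_{j-1},(1+\rho)\hat\delta_{j+1}\big]=(1+\rho)\delta_j .
\]
By Eq.~\eqref{contract}, $\cA$ contains $(1+\rho)(\delta_j+\delta_{j+q'})$ for two consecutive odd values of $j$. Repeated application of $\tau$ gives all odd $j$. Hence $\cA\supseteq(1+\rho)R^{\rm gen}$.

In every case, $\pi$ is one of the pairings of Table~\ref{tab}, and $\cA$ contains the following space $\cA_\pi$. In families (i)--(iii) it is $(1+\rho)R^{\rm gen}$. In families (iv) and (v) it consists of the generic functions which are constant on the pairs. We have
\begin{equation}
t\cA_\pi=\cA_{\tilde\pi},\qquad t\cA_{\tilde\pi}=\cA_\pi . \label{dualA}
\end{equation}
For (i)--(iii), this holds because $t$ commutes with $\rho$ and is invertible on $R^{\rm gen}$. For the dimers, the identities $t(\delta_0+\delta_1)=\delta_{-1}+\delta_2$ and $t(\delta_0+\delta_3)=\sum_{j=-1}^4\delta_j$ give the two inclusions, and invertibility gives equality.

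\subsection{The remaining modes and the final count}

It remains to treat the non-generic blocks. The space $\cA_\pi$ contains the functions
\[
f_j=\delta_j+\delta_{\pi j}+\delta_{j+n}+\delta_{\pi(j+n)},\qquad q'\mid n,
\]
provided that, in family (iii), neither $j$ nor $j+n$ is on the axis. Only sites of equal parity contribute to $C_2$, and we find
\begin{equation}
C_2[f_{j-2},f_{j+2}]=\delta_j+\delta_{\pi j}.
\end{equation}
In family (iii) we require here that $j$ be at a distance greater than 10 from its mirror image. In the other families $j$ is arbitrary.

Equation~\eqref{contract} now gives $(\ga_j+\ga_{\pi j})\phi=0$. In family (iii), the pairs near the axis follow from $\ga(f_j)\phi=0$ with a distant auxiliary site. The pair on the axis then follows from the relation $\sum_j\ga_j$.

By Eq.~\eqref{dualA}, $\beta(f)$ annihilates $\phi$ for $f\in\cA_{\tilde\pi}$. The double bracket of $C_2(\beta)$ with $\ga(f)$ and $\ga(f')$ is $\beta(C_2[tf,tf'])$, and $tf$ runs over $\cA_{\tilde\pi}$ as $f$ runs over $\cA_\pi$. The same argument therefore gives $(\beta_j+\beta_{\tilde\pi j})\phi=0$ for all $j$.

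Let $\Lambda_\pi\subset R$ be the $L/2$-dimensional space of all functions which are constant on the pairs of $\pi$. We have shown that $\phi$ is annihilated by $\ga(\Lambda_\pi)$ and $\eta(t\Lambda_{\tilde\pi})$. These operators anticommute, because their brackets are scalars which annihilate $\phi\ne0$. They span a space of dimension $L-\mu(\pi)$, where
\begin{equation}
\mu(\pi)=\dim(\ker t\cap\Lambda_{\tilde\pi}).
\end{equation}
Their common kernel has dimension $2^{\mu(\pi)}$ and depends only on $\pi$.

If $3\nmid L$, then $\ker t=0$ and $\mu=0$. If $3\mid L$, then $\ker t$ consists of zero and the three translates of the periodic function $(1,1,0)$. Exactly one of these three is constant on the pairs of a given rainbow. All three are constant on pairs of length $L/2$ or 3, and none is constant on all the pairs of $\pi_{\pm1}$. Thus $\mu=1,2,1,2,0$ for families (i)--(v), and $2^{\mu(\pi)}$ is always the entry of Table~\ref{tab}. Equation~\eqref{decomp} gives
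\begin{equation}
N_1=\dim_\F\bar K\le\sum_\pi2^{\mu(\pi)}=N_*(L).
\end{equation}
Together with Sec.~\ref{states} and Appendix~\ref{indep}, this proves the theorem.

\section{Discussion}
\label{discussion}

We have added two families, the site-centered rainbows and the third-neighbor dimers, to the known Type-I states of the three-spin chain. The enlarged list is linearly independent for all even $L\ge14$ and accounts for the three largest sizes studied in Ref.~\cite{udupa}. In particular, the $L/2+6$ singlet-triplet states of that work, whose rank was left open there, are independent for $L=18,24,\dots$.

For $m\ge\kappa q^2$ the list is complete. At these sizes the number of field-independent zero modes is exactly $L+5$ or $2L+14$, and they form at most a fraction $(2L+14)\,2^{-L/2}$ of the zero-energy space. Every Type-I state is then supported on at most $(L+5)\,2^{L/2}$ configurations in the $\si^x$ basis.

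The proof of completeness does not cover all sizes. The constant $\kappa$ can be computed from the argument, but it is large and we have not optimized it. We also use one momentum block for each coset of $T$, and there are too few blocks when $L$ is, for instance, a power of 2. It is natural to conjecture that $N_1=N_*(L)$ for every even $L\ge14$. The data of Ref.~\cite{udupa} show that the formula fails for $4\le L\le12$.

Finally, the substitution rule of Sec.~\ref{relations} comes from the fact that $X$ and $Z$ are each sums of commuting Pauli strings. The same reduction may therefore be useful for counting scars in other Hamiltonians of this form.

\appendix

\section{Linear independence}
\label{indep}

In the $\si^x$ basis, $|\pi,\epsilon\ra$ is supported on the set $S_\pi$ of the $2^{L/2}$ configurations which are antiparallel on every pair. If we label these by one bit per pair, the amplitude is a character determined by $\epsilon$. For fixed $\pi$, the allowed characters form a coset of a group of order $2^\mu$, where $2^\mu$ is the entry of Table~\ref{tab}. A nontrivial combination of them is one character times a nonzero function of $\mu$ independent parities. It is therefore nonzero on at least $2^{L/2-\mu}$ configurations.

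We have $|S_\pi\cap S_{\pi'}|=2^\lambda$, where $\lambda$ is the number of loops formed by superposing the two pairings. A loop has at least four sites unless it is a common pair. The five pairings which are not rainbows have no pairs in common, so $\lambda\le\lfloor L/4\rfloor$ between any two of them. Each shares at most two pairs with a given rainbow, which gives $\lambda\le\lfloor L/4\rfloor+1$.

For two rainbows with reflections $j\to c-j$ and $j\to c'-j$, put $\Delta=\gcd(c-c',L)$. Every orbit of the group generated by the two reflections lies within one loop. These orbits correspond to those of $j\to c-j$ on $\Zz_\Delta$, so $\lambda\le\lfloor\Delta/2\rfloor+1$. If $L\equiv2\pmod4$, this improves to $\lambda\le\lceil\Delta/2\rceil$. Indeed, when there are two fixed classes modulo $\Delta$, the ratio $L/\Delta$ is odd and the pair on the axis joins them.

For a rainbow $\pi$, the sum $\sum_{\pi'\ne\pi}|S_\pi\cap S_{\pi'}|$ is therefore at most
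\begin{align*}
L=14:&\quad 5\cdot16+16+12\cdot2=120<2^7,\\
L=16:&\quad 5\cdot32+32+2\cdot8+4\cdot4+8\cdot2=240<2^8,\\
L=18:&\quad 5\cdot32+32+2\cdot8+2\cdot4+12\cdot2=240<2^8 .
\end{align*}
For larger $L$ it is at most $6\cdot2^{\lfloor L/4\rfloor+1}+(L-2)2^{\lfloor L/6\rfloor+1}$. This equals $672<2^{10}$ for $L=20$ and $704<2^{11}$ for $L=22$. For $L\ge24$, its ratio to $2^{L/2-1}$ is at most $24\cdot2^{-L/4}+4(L-2)2^{-L/3}<1$.

In every case the sum is smaller than $2^{L/2-\mu}$. In a vanishing linear combination of our states, the part belonging to a rainbow can thus not be canceled by the others, and must be zero. For each of the five remaining pairings, the overlaps with the other four add up to at most $4\cdot2^{\lfloor L/4\rfloor}$. This is less than $2^{L/2}$ for $L=14$ and 16, and less than $2^{L/2-2}$ for $L\ge18$. Their coefficients vanish as well.

\section{Two counting facts}
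\label{count}

Since $m\ge\kappa q^2$, we can make $M^2/m$ as small as we wish by increasing $\kappa$. In this appendix, $\xi$ denotes a complex character of $\Zz_m$.

To prove (C1), let $S$ be the set of chosen momenta. Its density $\si=|S|/m$ lies between $0.49$ and $0.5$. A nontrivial character has odd order $d\ge3$, and a sum of distinct $d$-th roots of unity has modulus at most $1/[2\sin(\pi/2d)]$. Hence
\[
\Big|\sum_{a\in S}\xi(a)\Big|\le\frac{m}{2d\sin(\pi/2d)}\le\frac m3 .
\]
By Fourier inversion and Parseval's identity, the number of triples in $S^3$ with any prescribed sum is at least
\[
\si^3m^2-\tfrac13\si(1-\si)m^2\ge m^2/30 .
\]
We prescribe the sum so that $(a_1,a_2,D,a_3)$ has total momentum zero. For $2\le i\le\ell-1$, the partial sum $s_i$ is $a_1+a_2$ plus a constant. The list can fail to be admissible only if $a_1=\pm a_2$, if some such $s_i$ is not generic or lies in the block of $a_1$, $a_2$ or an entry of $D$, or if $s_i=-s_{i-1}$. These are $O(M^2)$ linear equations in $(a_1,a_2)$. Each has a coefficient $\pm1$ or $\pm2$, and so has $m$ solutions. They exclude $O(M^2m)$ triples, which is less than $m^2/30$ for large $\kappa$.

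To prove (C2), we use random subset sums, as in the work of Erd\H{o}s and R\'enyi~\cite{erdos}. Choose $p_1,\dots,p_k$ independently and uniformly in $\Zz_m$. The number of subsets with sum $a$ is
\[
\frac1m\Big[2^k+\sum_{\xi\ne1}\overline{\xi(a)}\prod_i\big(1+\xi(p_i)\big)\Big].
\]
For $\xi\ne1$, the mean of $|1+\xi(p_i)|$ is at most $\sqrt2$. The expected sum of the moduli of the nontrivial terms is therefore at most $m2^{k/2}\le2^k/\sqrt8$. With probability at least $1-1/\sqrt8$, this sum is smaller than $2^k$, and then every $a$ is a subset sum. The probability that some block is excluded, repeated or not generic is at most $k(2M+2k+3)/m<1/2$. A choice with all the required properties therefore exists.

\end{document}
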